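\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\conc}{\mathrm{conc}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp Fourier restriction to polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the precompactness, modulo symmetries, of extremizing sequences for Fourier extension from an arbitrary polynomial curve with affine arclength measure. It holds in every dimension and for the full range of exponents, and it extends the theorem of Biswas and Stovall for monomial curves. The condition is that the operator norm exceed a threshold determined by the blow-ups of the curve; we evaluate this threshold whenever distinct points have distinct osculating flags. We then show that the threshold is exceeded, so that extremizers exist, for typical curves of large degree and, when $1<p\le2$, for large families of monomial curves in all high dimensions.
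\end{abstract}
\maketitle

\section{Introduction}

In this article, we determine how an extremizing sequence for Fourier extension from a polynomial curve can fail to converge, and we exhibit large classes of curves for which no such failure occurs.

We first recall the underlying inequality. Throughout,
$$
d\ge2,\qquad Q:=\tfrac{d(d+1)}2,\qquad 1<p<Q+1,\qquad q:=Qp'.
$$
For $\gamma:\R\to\R^d$, set $T_\gamma:=(\gamma',\ldots,\gamma^{(d)})$, $L_\gamma:=\det T_\gamma$, and $\lambda_\gamma:=|L_\gamma|^{1/Q}$. Let $\cP_N$ be the set of polynomial curves of degree at most $N$ with $L_\gamma\not\equiv0$; equivalently, $\gamma$ lies in no hyperplane. The extension operator and its norm are
$$
\cE_\gamma f(x):=\int_\R e^{ix\cdot\gamma(t)}f(t)\lambda_\gamma(t)\,dt,\qquad B_\gamma:=\|\cE_\gamma\|_{L^p(\lambda_\gamma)\to L^q(\R^d)}.
$$
Drury \cite{Dr} proved that $B_0:=B_{\gamma_0}$ is finite for the moment curve $\gamma_0(t):=(t^j/j!)_{j=1}^d$. The general case was completed by Stovall.

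\begin{theorem}[\cite{Sj,DW,St16}]\label{T:bounded}
For all $d,N,p$ as above, $\sup_{\gamma\in\cP_N}B_\gamma<\infty$.
\end{theorem}

An \emph{extremizer} is a nonzero $f$ with $\|\cE_\gamma f\|_q=B_\gamma\|f\|_{L^p(\lambda_\gamma)}$. An \emph{extremizing sequence} consists of unit vectors $f_n$ with $\|\cE_\gamma f_n\|_q\to B_\gamma$. Biswas and Stovall showed in \cite{BS1} that extremizers exist for $\gamma_0$. In \cite{BS2} they treated the monomial curves $\gamma_{\vec l}(t):=(t^{l_1},\ldots,t^{l_d})$, $1\le l_1<\cdots<l_d$, with $\vec l\ne\vec l_0:=(1,\ldots,d)$. Write $B_{\vec l}:=B_{\gamma_{\vec l}}$ and
$$
\kappa(\vec l):=\begin{cases}2^{1/p'},&\text{all $l_i$ even},\\ \Psi^{1/q},&\text{all $l_i$ odd},\\ 1,&\text{otherwise},\end{cases}
\qquad
\Psi:=\max_{0\le\alpha\le1}\frac{\frac1{2\pi}\int_0^{2\pi}|1+\alpha e^{i\theta}|^q\,d\theta}{(1+\alpha^p)^{q/p}}.
$$
They proved that $B_{\vec l}\ge\kappa(\vec l)B_0$, and that all extremizing sequences are precompact modulo dilations and modulations precisely when this inequality is strict.

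Two questions remained. The first is the case of general polynomial curves, which \cite{BS2} deferred to a sequel, noting the lack of dilations, the presence of several monomial models, and the possibility of many antipodal points. We know of no treatment of this case. The second, recorded as open in \cite{BCF}, is to decide whether the inequality is strict. For planar power curves and $p=2$, Brocchi, Oliveira e Silva, and Quilodr\'an \cite{BOQ} proved strictness for a range of powers; see also \cite{FS} for the cubic. Antipodal concentration was first analyzed on the sphere \cite{CS,FLS,FlS}, and Tautges \cite{Ta1,Ta2} studied pairs of paraboloids. We settle the first question and answer the second for two classes of curves.

Let $\Aff$ be the group of invertible affine maps of $\R$, and write $\phi_n\to\infty$ if $\phi_n$ leaves every compact subset of $\Aff$. For $\phi\in\Aff$, put $U_\phi g:=|\phi'|^{-1/p}g\circ\phi^{-1}$. Let $\cG_\gamma$ be the group of those $\psi\in\Aff$ for which $\gamma\circ\psi$ is an affine image of $\gamma$. By the \emph{symmetries} of $\cE_\gamma$ we mean the group generated by the modulations $f\mapsto e^{ix\cdot\gamma}f$ and the normalized reparametrizations $f\mapsto cf\circ\psi^{-1}$, $\psi\in\cG_\gamma$. We say that $\gamma$ has \emph{monomial form} if it is an affine image of some $\gamma_{\vec l}(\cdot-b)$.

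Next we define the model operators. A \emph{branch} of a sequence $\{\gamma_n\}\subset\cP_N$ is a sequence $\{\phi_n\}\subset\Aff$ such that
$$
\gamma_n\circ\phi_n-\xi_n\to\Gamma\in\cP_N
$$
coefficientwise, for some \emph{centers} $\xi_n\in\R^d$. Two sequences in $\Aff$ are \emph{separated} if $\phi_n^{-1}\tilde\phi_n\to\infty$. Suppose that $\{\phi_n^k\}$, $1\le k\le m$, are pairwise separated branches, with centers $\xi_n^k$ and limits $\Gamma_k$, and that
\begin{equation}\label{E:centers}
\text{for each $\nu\in\Z^m$,\quad $\bigl|\textstyle\sum_k\nu_k\xi_n^k\bigr|$ tends either to $0$ or to $\infty$.}
\end{equation}
Let $\Lambda$ be the group of $\nu$ for which the limit is $0$. Give $H:=\{z\in\mathbb T^m:z^\nu=1\text{ for all }\nu\in\Lambda\}$ its Haar probability measure. We call $\Sigma:=(\Gamma_1,\ldots,\Gamma_m;H)$ a \emph{limit} of $\{\gamma_n\}$, and we let $B_\Sigma$ be the norm of
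$$
\cE_\Sigma\vec f(x,z):=\sum_{k=1}^m z_k\,\cE_{\Gamma_k}f^k(x)
$$
from the $\ell^p$ sum of the spaces $L^p(\lambda_{\Gamma_k})$ to $L^q(\R^d\times H)$.

A \emph{blow-up} of $\gamma$ is a limit of a sequence $\{A_n\gamma\}$, $A_n\in GL_d(\R)$, in which each branch \emph{escapes}, meaning that $\psi_n\phi_n^k\to\infty$ for every sequence $\{\psi_n\}\subset\cG_\gamma$. We set
$$
B_\gamma^\conc:=\sup\{B_\Sigma:\Sigma\text{ is a blow-up of }\gamma\},\qquad \sup\emptyset:=0.
$$

This threshold can be read from the geometry of $\gamma$. The \emph{type} $\vec l(a)$ of $a\in\R$ is the list of the $d$ orders of vanishing at $a$ of the polynomials $x\cdot(\gamma-\gamma(a))$, $x\ne0$; it equals $\vec l_0$ unless $L_\gamma(a)=0$. The type $\vec l(\infty)$ is the list of their degrees. The \emph{osculating flag} $F_\gamma(t)$ consists of the spans of $\gamma'(t),\ldots,\gamma^{(j)}(t)$, $1\le j<d$. Being a rational function of $t$, it extends continuously to $\R\cup\{\infty\}$.

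\begin{theorem}[\textbf{Lower bound}]\label{T:lower}
Every $\gamma\in\cP_N$ obeys $B_\gamma\ge B_\gamma^\conc$.
\begin{enumerate}[\rm(i)]
\item If $\gamma=\gamma_{\vec l}$ with $\vec l\ne\vec l_0$, then $B_\gamma^\conc=\kappa(\vec l)B_0$.
\item If $\gamma$ does not have monomial form, then, with $a$ ranging over $\R\cup\{\infty\}$,
$$
\max_aB_{\vec l(a)}\le B_\gamma^\conc\le\max_F\Bigl(\sum_{a:F_\gamma(a)=F}B_{\vec l(a)}^{p'}\Bigr)^{1/p'}.
$$
In particular, $B_\gamma^\conc=\max_aB_{\vec l(a)}$ if $F_\gamma$ is injective.
\item If $N>d\ge3$, then for all $\gamma\in\cP_N$ outside a proper algebraic subset,
$$
B_\gamma^\conc=\max\{B_{(N-d+1,\ldots,N)},\,B_{(1,\ldots,d-1,d+1)}\},
$$
the second entry being omitted if $L_\gamma$ has no real zero.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Main result}]\label{T:main}
Let $\gamma\in\cP_N$ and let $\{f_n\}$ be an extremizing sequence for $\cE_\gamma$. Along a subsequence, one of the following holds.
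\begin{enumerate}[\rm(a)]
\item There are symmetries $S_n$ such that $S_nf_n$ converges in $L^p(\lambda_\gamma)$ to an extremizer.
\item There are a blow-up $\Sigma$ with $B_\Sigma=B_\gamma$, an extremizer $\vec f$ of $\cE_\Sigma$, and points $x_n\in\R^d$ such that
$$
\Bigl\|e^{ix_n\cdot\gamma}f_n\lambda_\gamma^{1/p}-\sum_{k=1}^mU_{\phi_n^k}\bigl(f^k\lambda_{\Gamma_k}^{1/p}\bigr)\Bigr\|_{L^p(\R)}\to0.
$$
\end{enumerate}
Alternative {\rm(b)} occurs for some extremizing sequence if and only if $B_\gamma=B_\gamma^\conc$. All extremizing sequences are precompact modulo symmetries if and only if $B_\gamma>B_\gamma^\conc$.
\end{theorem}

For monomial curves, this is the criterion of \cite{BS2}. The moment curve has no blow-ups, since $\cG_{\gamma_0}=\Aff$, so we also recover the existence theorem of \cite{BS1}.

Our last two theorems establish the strict inequality, and hence the existence of extremizers. A \emph{self-tangency} of $\gamma$ is a pair $s\ne t$ with $\gamma(s)=\gamma(t)$ and $\gamma'(s)\wedge\gamma'(t)=0$.

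\begin{theorem}[\textbf{Typical curves}]\label{T:typical}
There is a constant $C_{d,p}$, independent of $N$, such that $B_\gamma>B_\gamma^\conc$ whenever $\gamma\in\cP_N$ has no self-tangency and some bounded interval $I$ obeys
\begin{equation}\label{E:winding}
\Bigl(\int_I\lambda_\gamma\Bigr)^Q>C_{d,p}N^{Q-1}|\conv\gamma(I)|.
\end{equation}
If $\gamma$ is the random polynomial defined by $\gamma(\cos\theta)=\sum_{k=1}^NX_k\cos k\theta$, with independent standard Gaussian vectors $X_k\in\R^d$, these hypotheses hold with probability tending to $1$ as $N\to\infty$.
\end{theorem}

\begin{theorem}[\textbf{Monomial curves}]\label{T:monomial}
There are absolute constants $C,C',d_0$ with the following properties. Let $1<p\le2$, and set $b_0:=0$ and $b_i:=Ql_i/(l_1+\cdots+l_d)$. If
\begin{equation}\label{E:product}
\prod_{0\le i<j\le d}\frac{b_i+b_j+1}{i+j+1}\ge d^{Cd},
\end{equation}
then $B_{\vec l}>\kappa(\vec l)B_0$. For $d\ge d_0$, condition \eqref{E:product} holds whenever $l_d\le2l_1$, and also whenever $\vec l=(k+1,\ldots,k+d)$ with $k\ge C'\log d$.
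\end{theorem}

We do not decide whether the inequality is strict for every curve; for instance, Theorem~\ref{T:monomial} gives no information in low dimensions. When osculating flags repeat, we bound $B_\gamma^\conc$ but do not reduce it to a closed formula.

\section{Outline of the proof}

In Section~\ref{S:lower}, we transplant functions from a blow-up to $\gamma$, which gives $B_\gamma\ge B_\gamma^\conc$. Section~\ref{S:threshold} shows that all branches of a blow-up sit at points with a common osculating flag, and completes the proof of Theorem~\ref{T:lower}.

In place of the frequency decompositions of \cite{BS1,BS2}, we decompose the extension in physical space. Section~\ref{S:ellipsoids} shows that boundedly many ellipsoids carry most of its $L^q$ norm. The $d$-fold product used there goes back to work such as \cite{Ch}, and the comparison of affine arclength with volumes of convex hulls to Oberlin \cite{Ob}. In Section~\ref{S:pieces}, we show that a function living on the unit ball detects only the part of a curve where the Euclidean speed is controlled by the affine speed. This part has boundedly many components, which is how any number of antipodal points can be handled at once. We also prove an orthogonality inequality, dual to one from Stovall's profile decomposition \cite{St20}. Section~\ref{S:main} combines these results to prove Theorem~\ref{T:main}. Averaging over phases, as in the definition of $\cE_\Sigma$, comes from \cite{FLS,FlS}.

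Sections~\ref{S:typical} and~\ref{S:monomial} prove Theorems~\ref{T:typical} and~\ref{T:monomial}. The latter rests on an estimate that determines $B_0^q$ up to a factor $d^{O(d)}$.

\subsection*{Notation}
Implicit constants may depend on $d,N,p$ unless we say otherwise. We write $\lambda_\gamma(E):=\int_E\lambda_\gamma\,dt$ and $D_\delta:=\diag(\delta,\ldots,\delta^d)$, and $\Ball_R$ is the ball of radius $R$ about $0$. The $L^{p'}$-normalized version of $U_\phi$ is $U'_\phi h:=|\phi'|^{-1/p'}h\circ\phi^{-1}$. We put $p_*:=\min(p,p')$ and note that $q'<p_*$. Subsequences are not relabeled.

\section{Lower bound for the operator norm}\label{S:lower}

It is convenient to absorb the weight into the operator. Let
$$
\cT_\gamma g(x):=\cE_\gamma(g\lambda_\gamma^{-1/p})(x)=\int e^{ix\cdot\gamma}g\,\lambda_\gamma^{1/p'}\,dt,
$$
which has norm $B_\gamma$ from $L^p(\R)$ to $L^q$, and define $\cT_\Sigma$ on $L^p(\R)^m$ in the same way. Since $\lambda_{A\gamma}=|\det A|^{1/Q}\lambda_\gamma$ and $\lambda_{\gamma\circ\phi}=|\phi'|\lambda_\gamma\circ\phi$,
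\begin{equation}\label{E:invariance}
\cT_{A\gamma+\xi}\,g(x)=|\det A|^{1/q}e^{ix\cdot\xi}\cT_\gamma g(A^tx),\qquad \cT_\gamma U_\phi=\cT_{\gamma\circ\phi}.
\end{equation}
We will repeatedly use three elementary facts.

\smallskip
(F1) If $\beta_n\to\beta$ and $C_n\beta_n-c_n\to\tilde\beta$ in $\cP_N$, with $C_n$ linear and $c_n$ constant, then $C_n$ converges in $GL_d(\R)$ and $\tilde\beta$ is an affine image of $\beta$. Indeed, $C_n=T_{C_n\beta_n}(s)T_{\beta_n}(s)^{-1}$, and we may choose $s$ with $L_\beta(s)L_{\tilde\beta}(s)\ne0$.

(F2) If $\beta_n\to\beta$ in $\cP_N$ and $|y_n|\to\infty$, then $e^{iy_n\cdot\beta_n}\to0$ weak-$*$ in $L^\infty(\R)$. This is van der Corput's lemma, since some nonconstant coefficient of $y_n\cdot\beta_n$ has size at least $c_\beta|y_n|$.

(F3) If $\omega_n\to\infty$ in $\Aff$ and $g\in L^p$, then $U_{\omega_n}g\to0$ locally in measure. If the sequences $\{\phi_n^k\}$ are pairwise separated and $|g_n^k|\le|g|$, then
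$$
\Bigl\|\sum_kU_{\phi_n^k}g_n^k\Bigr\|_p^p=\sum_k\|g_n^k\|_p^p+o(1).
$$
The same holds for $U'$ and $p'$, and $\langle U_{\phi_n^k}g,U'_{\phi_n^{k'}}h\rangle\to0$ for $k\ne k'$ and $h\in L^{p'}$. All of this is clear for bounded, compactly supported functions and follows in general by density.

\smallskip
Condition \eqref{E:centers} can always be arranged. Along a subsequence, each $\sum\nu_k\xi_n^k$ converges or tends to infinity. The limit is a homomorphism from a subgroup of $\Z^m$ to $\R^d$, so it extends to one of the form $\nu\mapsto\sum\nu_k\xi^k$. Now replace $\xi_n^k$ by $\xi_n^k-\xi^k$ and $\Gamma_k$ by $\Gamma_k+\xi^k$.

The next lemma is essentially contained in \cite[Section 3]{BS2}.

\begin{lemma}\label{L:strong}
If $\beta_n\to\beta$ in $\cP_N$ and $g\in L^p$, then $\cT_{\beta_n}g\to\cT_\beta g$ in $L^q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:bounded}, we may assume that $g$ is bounded, with compact support disjoint from the zeros of $L_\beta$. The convergence is locally uniform, and hence uniform by (F2). By Theorem~\ref{T:bounded} again, the sequence is bounded in $L^{q_1}$ for $Q+1<q_1<q$. H\"older's inequality finishes the proof.
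\end{proof}

\begin{proposition}\label{P:transplant}
Let $\Sigma$ be a limit of $\{A_n\gamma\}$. For $\vec g\in L^p(\R)^m$, put $\Pi_n\vec g:=\sum_kU_{\phi_n^k}g^k$. Then $\|\Pi_n\vec g\|_p\to\|\vec g\|_p$ and $\|\cT_\gamma\Pi_n\vec g\|_q\to\|\cT_\Sigma\vec g\|_q$. In particular, $B_\Sigma\le B_\gamma$.
\end{proposition}

\begin{proof}
The first limit is (F3). With $u_k:=\cT_{\Gamma_k}g^k$, \eqref{E:invariance} and Lemma~\ref{L:strong} give
$$
\|\cT_\gamma\Pi_n\vec g\|_q=\|\cT_{A_n\gamma}\Pi_n\vec g\|_q=\Bigl\|\sum_ke^{ix\cdot\xi_n^k}u_k\Bigr\|_q+o(1).
$$
By density, we may take the $u_k$ to be simple functions. It then suffices to show that, for $|X|<\infty$ and $\Phi\in C(\mathbb T^m)$,
$$
\int_X\Phi(e^{ix\cdot\xi_n^1},\ldots,e^{ix\cdot\xi_n^m})\,dx\to|X|\int_H\Phi.
$$
A character $z^\nu$ is trivial on $H$ exactly when $\nu\in\Lambda$, so for characters this follows from \eqref{E:centers} and the Riemann--Lebesgue lemma. Trigonometric polynomials are dense in $C(\mathbb T^m)$.
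\end{proof}

\section{Proof of Theorem~\ref{T:lower}: The value of the threshold}\label{S:threshold}

\begin{lemma}\label{L:group}
If $\gamma$ does not have monomial form, $\cG_\gamma$ is finite. If $\gamma=\gamma_{\vec l}$ with $\vec l\ne\vec l_0$, then $\cG_\gamma$ is the group of dilations $t\mapsto rt$, $r\ne0$.
\end{lemma}

\begin{proof}
Composition with $\psi\in\cG_\gamma$ preserves $V:=\operatorname{span}(1,\gamma_1,\ldots,\gamma_d)$. If $|\psi'|\ne1$ and $b$ is the fixed point of $\psi$, the powers $(t-b)^k$ are eigenvectors with distinct eigenvalues, so some of them span $V$. If $\psi$ is a nontrivial translation, then $V$ is invariant under differentiation, so it is spanned by $1,\ldots,t^d$. In the remaining case, $\cG_\gamma$ consists of the identity and at most one reflection. For the second claim, note that $\psi$ must fix the only zero of $L_{\gamma_{\vec l}}$.
\end{proof}

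Let $\gamma$ be as in one of the two cases of the lemma, and fix a blow-up $\Sigma$. Write a branch as $\phi_n(s)=t_n+r_ns$; after a reflection, $r_n>0$. If $\gamma$ does not have monomial form, then along a subsequence either $t_n\to a\in\R$ and $r_n\to0$, or $|t_n|+r_n\to\infty$, in which case we put $a:=\infty$. We call $a$ the \emph{base point} of the branch. If $\gamma=\gamma_{\vec l}$, we give every branch the base point $0$.

When studying one base point, we translate so that $a\in\{0,\infty\}$. We also apply an affine map so that $\gamma(0)=0$ and $\gamma_i(t)=t^{l_i}(1+o(1))$ as $t\to a$, where $\vec l=\vec l(a)$. Put $\rho_n:=|t_n|+r_n$, and assume that $t_n/\rho_n\to\tau$ and $\delta_n:=r_n/\rho_n\to\delta$. With $P_n:=\diag(\rho_n^{-l_i})$,
\begin{equation}\label{E:beta}
\beta_n:=P_n\gamma(\rho_n\,\cdot)\to\gamma_{\vec l}.
\end{equation}
If $\delta>0$, (F1) shows that the limit $\Gamma$ of the branch is an affine image of $\gamma_{\vec l}(\tau+\delta\,\cdot)$. When $\gamma=\gamma_{\vec l}$ this cannot happen, because the branch escapes. If $\delta=0$, then $\tau=\pm1$, and Taylor's theorem gives
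\begin{equation}\label{E:taylor}
C_nP_n\bigl(\gamma\circ\phi_n-\gamma(t_n)\bigr)\to\gamma_0,\qquad C_n:=D_{\delta_n}^{-1}T_{\beta_n}(t_n/\rho_n)^{-1}.
\end{equation}
By (F1), $\Gamma$ is then an affine image of $\gamma_0$, and $A_n(C_nP_n)^{-1}$ converges in $GL_d(\R)$.

Choose a compact interval $I$ of positive length with $0\notin\tau+\delta I$, and with $0\in I$ if $\delta=0$. On $I_n:=\phi_n(I)$ we have $|t|\sim\rho_n$. (In this section, implicit constants may depend on the blow-up.) Let $w_j:=\gamma'\wedge\cdots\wedge\gamma^{(j)}$. For large $n$, uniformly in $x_1,\ldots,x_j\in\R^d$,
\begin{equation}\label{E:compare}
r_n^{j(j+1)/2}\sup_{I_n}|\langle x_1\wedge\cdots\wedge x_j,w_j\rangle|\sim|A_n^{-t}x_1\wedge\cdots\wedge A_n^{-t}x_j|.
\end{equation}
Indeed, the left side is the supremum over $I$ of the Wronskian of the polynomials $A_n^{-t}x_i\cdot(A_n\gamma\circ\phi_n)'$. For orthonormal $y_1,\ldots,y_j$, the Wronskian of the $y_i\cdot\Gamma'$ is not identically zero, so \eqref{E:compare} follows by compactness. The point is that the right side of \eqref{E:compare} is the same for all branches.

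\begin{lemma}\label{L:flags}
If $\gamma$ does not have monomial form, all base points of $\Sigma$ have the same osculating flag.
\end{lemma}

\begin{proof}
Consider two branches, marking the second with tildes. Applying \eqref{E:compare} to coordinate vectors shows that $M_n:=r_n^{j(j+1)/2}\sup_{I_n}|w_j|$ is comparable to $\tilde M_n$. The intervals $I_n$ tend to $a$, so $w_j/|w_j|$ converges on $I_n$, up to sign, to the unit $j$-vector of the $j$-th member of $F_\gamma(a)$. If the $j$-th members of $F_\gamma(a)$ and $F_\gamma(\tilde a)$ differ, some $x_1\wedge\cdots\wedge x_j$ annihilates the first but not the second. The left side of \eqref{E:compare} is then $o(M_n)$ for one branch and comparable to $\tilde M_n$ for the other, a contradiction.
\end{proof}

\begin{lemma}\label{L:two}
At most two branches have a given base point $a$. If there are two, both have $\delta=0$, and the restriction of $\cE_\Sigma$ to these two components has norm at most $\kappa(\vec l(a))B_0$.
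\end{lemma}

\begin{proof}
Consider two such branches. By \eqref{E:compare} with $j=1$, we have $r_n\rho_n^{l_i-1}\sim\tilde r_n\tilde\rho_n^{\,l_i-1}$ for $i=1,2$. Hence $\rho_n\sim\tilde\rho_n$ and $r_n\sim\tilde r_n$. Separation now means that $|t_n-\tilde t_n|/r_n\to\infty$, which forces $\delta=\tilde\delta=0$.

For $i\ge2$, the rational function $\sigma_i:=\gamma_i'/\gamma_1'$ behaves like a constant times $t^{l_i-l_1}$ near $a$, and $|\sigma_i'|\sim|t|^{l_i-l_1-1}$ there. Applying \eqref{E:compare} to $x_1=e_i-\sigma_i(t_n)e_1$ for both branches gives
$$
|\sigma_i(\tilde t_n)-\sigma_i(t_n)|\lesssim\rho_n^{l_i-l_1-1}r_n.
$$
If $t_n$ and $\tilde t_n$ had the same sign, the mean value theorem would give $|t_n-\tilde t_n|\lesssim r_n$. So they have opposite signs, and there is no third branch. Moreover $\sigma_i(\tilde t_n)/\sigma_i(t_n)\to1$, so all $l_i$ have the same parity.

Both limit curves are affine images of $\gamma_0$. If the $l_i$ are even, the triangle and H\"older inequalities give the bound $2^{1/p'}B_0$. If they are odd, then $\beta_n(t_n/\rho_n)-\beta_n(\tilde t_n/\rho_n)$ is bounded away from $0$, while $\|C_n^{-1}\|\to0$. Hence
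$$
\xi_n-\tilde\xi_n=A_n(\gamma(t_n)-\gamma(\tilde t_n))+O(1)\to\infty,
$$
and the corresponding ratio $z/\tilde z$ is uniformly distributed on the circle. By the definition of $\Psi$ and Minkowski's inequality (as in \cite{BS2}), the two extensions $u,\tilde u$ obey
$$
\|zu+\tilde z\tilde u\|_{L^q(\R^d\times H)}^q\le\Psi\int(|u|^p+|\tilde u|^p)^{q/p}\le\Psi\bigl(\|u\|_q^p+\|\tilde u\|_q^p\bigr)^{q/p}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Proposition~\ref{P:transplant} gives $B_\gamma\ge B_\gamma^\conc$.

(i) The upper bound follows from Lemma~\ref{L:two}. For the lower bound, take $A_n:=D_{1/n}^{-1}T_\gamma(1)^{-1}$ and $\phi_n^\pm(s):=\pm(1+s/n)$. The branch $\phi_n^+$ alone gives $B_\gamma^\conc\ge B_0$. If the $l_i$ are even, the two branches give $(\gamma_0,\gamma_0;\{(z,z)\})$, and we test on $(f,f)$. If they are odd, they give $(\gamma_0,-\gamma_0;\{(z,\bar z)\})$, and we test on $(f,\alpha\bar f)$. In particular, $B_{\vec l}\ge\kappa(\vec l)B_0\ge B_0$ for every $\vec l$.

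(ii) By \eqref{E:beta} and Lemma~\ref{L:group}, each $\gamma_{\vec l(a)}$ is, up to translation, a blow-up with one branch. Conversely, by Lemma~\ref{L:two} and (i), the components of $\Sigma$ with base point $a$ together have norm at most $B_{\vec l(a)}$. Now apply Lemma~\ref{L:flags} and the triangle and H\"older inequalities.

(iii) Regard $\gamma'$ as a vector of binary forms of degree $N-1\ge d\ge3$. Its $1$-jets at two distinct points of $\R\cup\{\infty\}$ can be prescribed freely, as can its $d$-jet at one point. At a given point, the condition $\gamma'\wedge\gamma''=0$ has codimension $d-1>1$, so generically it holds nowhere. At a given pair of points, equality of the first two members of the flags then has codimension $2d-3>2$. Thus $F_\gamma$ is generically injective.

A finite point has type other than $\vec l_0$ or $(1,\ldots,d-1,d+1)$ only if $\gamma',\ldots,\gamma^{(d-1)}$ are dependent there, or $\gamma',\ldots,\gamma^{(d+1)}$ fail to span. Each condition has codimension $2$. Generically $\vec l(\infty)=(N-d+1,\ldots,N)$. Finally, the curves of monomial form lie in finitely many families of dimension at most $d^2+d+1<d(N+1)$. All of the exceptional sets are semialgebraic of positive codimension, and (ii) applies outside them.
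\end{proof}

\section{Localization of the extension to finitely many ellipsoids}\label{S:ellipsoids}

\begin{proposition}\label{P:ellipsoids}
For each $\eps>0$ there exists $J$ with the following property. If $\gamma\in\cP_N$, $\|f\|_{L^p(\lambda_\gamma)}\le1$, and $u:=\cE_\gamma f$, then there are ellipsoids $\Omega^1,\ldots,\Omega^J$ and disjoint sets $X^j\subset\Omega^j$ such that
$$
|u|\le2|\Omega^j|^{-1/q}\ \text{ on }X^j,\qquad\int_{\R^d\setminus\bigcup X^j}|u|^q\le\eps.
$$
\end{proposition}

We begin with two preliminaries. First, for every bounded interval $I$,
\begin{equation}\label{E:volume}
\lambda_\gamma(I)^Q\sim|\conv\gamma(I)|.
\end{equation}
Indeed, by affine invariance and John's theorem, we may assume that $I=[0,1]$ and $\Ball_1\subset\conv\gamma(I)\subset\Ball_d$. Such curves form a compact subset of $\cP_N$.

Second, given $K>1$ and $\|f\|_{L^p(\lambda_\gamma)}\le1$, write $f=f^>+h+f^<$ according as $|f|>K$, $K^{-1}\le|f|\le K$, or $|f|<K^{-1}$. Fix $p_1\in(p,Q+1)$ and put $q_1:=Qp_1'$. By Theorem~\ref{T:bounded},
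\begin{equation}\label{E:split}
\begin{gathered}
\|\cE_\gamma f^>\|_\infty\le K^{1-p},\qquad\|\cE_\gamma f^<\|_{q_1}\lesssim K^{p/p_1-1},\\
\|h\|_{L^1(\lambda_\gamma)}\le K^{p-1},\qquad\|h\|_{L^2(\lambda_\gamma)}^2\le K^p.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:level}
Let $\gamma,f,u$ be as in Proposition~\ref{P:ellipsoids}, and let $\alpha,\eps>0$. Outside a set of measure at most $\eps\alpha^{-q}$, the set $\{|u|>\alpha\}$ is covered by $O_\eps(1)$ ellipsoids of volume $\alpha^{-q}$.
\end{lemma}

\begin{proof}
By \eqref{E:invariance}, we may assume that $\alpha=1$. Choose $K=K(\eps)$ so that $|\cE_\gamma f^>|\le\frac14$ everywhere and $|\cE_\gamma f^<|\le\frac14$ outside a set of measure $\eps/2$. It remains to cover $\{|\cE_\gamma h|>\frac12\}$.

We will choose $\eta$, $M$, and $R$, in that order, depending on $\eps$. Partition $\R$ into $n_0\le1+K^{p-1}/\eta$ intervals, on each of which $\int|h|\lambda_\gamma\le\eta$. Call one of them \emph{long} if $\lambda_\gamma(I)>R$ and \emph{short} otherwise. Let $h_0$ be the restriction of $h$ to the long intervals, and let $d\mu:=|h_0|\lambda_\gamma\,dt$. Define
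$$
Z:=\Bigl\{t\in\R^d:|\det(\gamma'(t_1),\ldots,\gamma'(t_d))|\le M\prod_i\lambda_\gamma(t_i)\Bigr\}.
$$

\emph{Step 1: If $R$ is large relative to $M$, then $Z$ contains no product of long intervals.} Otherwise $Z\supset I_1\times\cdots\times I_d$ with each $I_j$ bounded and $\lambda_\gamma(I_j)\ge R$. Integrating and using multilinearity,
$$
|\det(v_1,\ldots,v_d)|\le M\prod_j\lambda_\gamma(I_j)\qquad\text{for all }v_j\in K_j:=\conv(\gamma(I_j)-\gamma(I_j)).
$$
By \eqref{E:volume} and John's theorem, $K_j$ contains a centered ellipsoid with semiaxes $s_{j,1}\ge\cdots\ge s_{j,d}$ whose product is $\gtrsim\lambda_\gamma(I_j)^Q$. Given a permutation $\pi$, we can successively choose $v_{\pi(i)}\in K_{\pi(i)}$ at distance at least $s_{\pi(i),i}$ from the span of the earlier choices. The determinant is then at least $\prod_is_{\pi(i),i}$. Taking the geometric mean over $\pi$ gives $\prod_j\lambda_\gamma(I_j)^{Q/d}\lesssim M\prod_j\lambda_\gamma(I_j)$. Thus $R^{Q-d}\lesssim M$, which fails for large $R$.

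\emph{Step 2: $\mu^{\otimes d}(Z)\lesssim\eta\,\mu(\R)^{d-1}$, uniformly in $M$.} We prove this, by induction on $k$, for every semialgebraic $Z\subset\R^k$ of bounded complexity that contains no product of long intervals, with $k$ in place of $d$. For $t'\in\R^{k-1}$, the fiber $\{t_1:(t_1,t')\in Z\}$ is a union of $O(1)$ intervals. Its $\mu$-measure is therefore at most $O(\eta)$ plus that of the long intervals that it contains. This settles $k=1$. For $k>1$ and $I$ long, the set $Z_I:=\{t':I\times\{t'\}\subset Z\}$ has bounded complexity by the Tarski--Seidenberg theorem, and it contains no product of long intervals. Hence
$$
\mu^{\otimes k}(Z)\lesssim\eta\,\mu(\R)^{k-1}+\sum_{I\text{ long}}\mu(I)\,\mu^{\otimes(k-1)}(Z_I)\lesssim\eta\,\mu(\R)^{k-1}.
$$

\emph{Step 3: The long intervals.} Write $(\cE_\gamma h_0)^d=v_1+v_2$ by splitting the $d$-fold integral into the parts over $Z$ and over its complement. By Step 2, we may choose $\eta$ so that $|v_1|\le\frac124^{-d}$. Off $Z$, the map $t\mapsto\sum\gamma(t_i)$ has nonzero Jacobian, so it is at most $N^d$-to-one there by B\'ezout's theorem. A change of variables and Plancherel's theorem give
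$$
\|v_2\|_2^2\lesssim\int_{\R^d\setminus Z}\frac{\prod_i|h(t_i)|^2\lambda_\gamma(t_i)^2}{|\det(\gamma'(t_1),\ldots,\gamma'(t_d))|}\,dt\le M^{-1}K^{pd}.
$$
For large $M$, the set $\{|\cE_\gamma h_0|>\frac14\}$ therefore has measure at most $\eps/2$. Now fix $R$ as in Step 1.

\emph{Step 4: The short intervals.} At each remaining point, $|\cE_\gamma(h\chi_I)|>1/(4n_0)$ for some short $I$. Fix such an $I$. By \eqref{E:volume}, after a linear map of determinant $1$, $\gamma(I)$ has diameter $O(R^{Q/d})$. Then $|\cE_\gamma(h\chi_I)|$ has Lipschitz constant $O_\eps(1)$. Since its $L^q$ norm is $O(1)$, every $1$-separated subset of the set where it exceeds $1/(4n_0)$ has $O_\eps(1)$ elements. That set is thus covered by $O_\eps(1)$ balls of volume $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ellipsoids}]
By Theorem~\ref{T:bounded} and real interpolation, $\cE_\gamma$ maps $L^p(\lambda_\gamma)$ into $L^{q,p}$ with norm $O(1)$. Thus the numbers $m_k:=2^{kq}|\{|u|>2^k\}|$ obey $\sum_km_k^{p/q}\lesssim1$. Let $\eta>0$. The sets $\{2^k<|u|\le2^{k+1}\}$ with $m_k\le\eta$ contribute $O(\eta^{1-p/q})$ to $\int|u|^q$. There are $O(\eta^{-p/q})$ other values of $k$. For each of them, apply Lemma~\ref{L:level} with $\alpha=2^k$ and $\eps=\eta$. The exceptional sets contribute a further $O(\eta^{1-p/q})$, and $p<q$.
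\end{proof}

\section{Restriction of spatially localized functions}\label{S:pieces}

We now study the adjoint $\cT_\gamma^*W=\lambda_\gamma^{1/p'}\,\widehat W\circ\gamma$. Define the \emph{slow set}
$$
\cS_M(\gamma):=\{t:|\gamma'(t)|\le M\lambda_\gamma(t)\}.
$$
Its definition commutes with reparametrization. It is given by the polynomial inequality $|\gamma'|^{2Q}\le M^{2Q}L_\gamma^2$, so it is a union of $O(1)$ intervals. If $I\subset\cS_M(\gamma)$ is a bounded interval, then $\gamma(I)$ has length at most $M\lambda_\gamma(I)$, and \eqref{E:volume} gives $\lambda_\gamma(I)^Q\lesssim(M\lambda_\gamma(I))^d$. Consequently,
\begin{equation}\label{E:slow}
\cS_M(\gamma)\text{ is bounded,\quad and}\quad\lambda_\gamma(\cS_M(\gamma))\lesssim M^{2/(d-1)}.
\end{equation}

Separated branches of $\{\gamma_n\}$ are eventually disjoint: for each $R$ and all large $n$, $\phi_n([-R,R])\cap\tilde\phi_n([-R,R])=\emptyset$. Otherwise, by separation, one of the two intervals would be much shorter than the other along a subsequence. It would then be the image under the other map of a bounded interval of vanishing length, so its $\lambda_{\gamma_n}$-measure would tend to $0$. But that measure has a positive limit.

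We call a finite, possibly empty, family of pairwise separated branches \emph{complete} if, for every $M$,
$$
\lim_{R\to\infty}\limsup_n\lambda_{\gamma_n}\Bigl(\cS_M(\gamma_n)\setminus\bigcup_k\phi_n^k([-R,R])\Bigr)=0.
$$

\begin{lemma}\label{L:complete}
Every sequence in $\cP_N$ has a subsequence with a complete family of branches.
\end{lemma}

\begin{proof}
Suppose that a subsequence has $m$ pairwise separated branches. Choose $M$ so that each limit $\Gamma_k$ has a point where $|\Gamma_k'|<M\lambda_{\Gamma_k}$, and choose $R$ so that $\cS_M(\Gamma_k)\subset(-R,R)$ for all $k$. For large $n$, each of the disjoint intervals $\phi_n^k([-R,R])$ meets $\cS_M(\gamma_n)$, while its endpoints do not. So $\cS_M(\gamma_n)$ has at least $m$ components, and $m=O(1)$.

Take a subsequence and a family with $m$ as large as possible. If this family is not complete, then for some $M$, along a further subsequence, there are $R_n\to\infty$ and intervals
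$$
I_n\subset\cS_M(\gamma_n)\setminus\bigcup_k\phi_n^k([-R_n,R_n])
$$
with $\lambda_{\gamma_n}(I_n)$ bounded below. By \eqref{E:slow}, the arcs $\gamma_n(I_n)$ have bounded length. Let $\phi_n\in\Aff$ map $[0,1]$ onto $\overline{I_n}$. A subsequence of $\gamma_n\circ\phi_n-\gamma_n(\phi_n(0))$ converges to some $\Gamma$ with $\lambda_\Gamma([0,1])>0$. This new branch is separated from all the others, contradicting maximality.
\end{proof}

\begin{lemma}\label{L:compact}
Let $\{\phi_n^k\}$ be a complete family of branches of $\{\gamma_n\}$. Let the functions $W_n$ be uniformly bounded and supported in a fixed ball $\Ball$. Along a subsequence, there exist $h^k\in L^{p'}$ such that
$$
\Bigl\|\cT_{\gamma_n}^*W_n-\sum_kU'_{\phi_n^k}h^k\Bigr\|_{p'}\to0.
$$
\end{lemma}

\begin{proof}
Put $Y_n:=\cT_{\gamma_n}^*W_n$. We first claim that
\begin{equation}\label{E:fast}
\lim_{M\to\infty}\sup_n\|Y_n\|_{L^{p'}(\R\setminus\cS_M(\gamma_n))}=0.
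\end{equation}
By duality, we must show that $\|\cE_\gamma f\|_{L^1(\Ball)}$ is uniformly small when $M$ is large, $\|f\|_{L^p(\lambda_\gamma)}\le1$, and $f$ vanishes on $\cS_M(\gamma)$. By \eqref{E:split}, $f^>$ and $f^<$ contribute little if $K$ is large. To treat $h$, divide $\R$ into $O(1)$ intervals, on each of which some coordinate $\gamma_i$ is monotone and $|\gamma_i'|\gtrsim|\gamma'|$. On such an interval $I$, Plancherel's theorem in $x_i$ gives
$$
\int_\R|\cE_\gamma(h\chi_I)|^2\,dx_i=2\pi\int_I\frac{|h|^2\lambda_\gamma^2}{|\gamma_i'|}\,dt\lesssim M^{-1}K^p.
$$
This proves \eqref{E:fast}.

The functions $\widehat{W_n}(\xi_n^k+\cdot)$ are uniformly bounded and uniformly Lipschitz. Hence, along a subsequence,
$$
(U'_{\phi_n^k})^{-1}Y_n=\lambda_{\gamma_n\circ\phi_n^k}^{1/p'}\;\widehat{W_n}\circ\gamma_n\circ\phi_n^k
$$
converges locally uniformly. Its limit $h^k$ lies in $L^{p'}$ by Fatou's lemma. This describes $Y_n$ on the disjoint intervals $\phi_n^k([-R,R])$. Outside their union, the $L^{p'}$ norm of $Y_n$ is small for large $R$ and $n$, by \eqref{E:fast}, completeness, and the boundedness of $\widehat{W_n}$.
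\end{proof}

A \emph{frame} is a sequence of affine maps $\Theta_n(x)=x_n+A_n^tx$ with $A_n\in GL_d(\R)$. Given functions $W_n$, set $W_n^\sharp:=|\det A_n|^{1/q'}W_n\circ\Theta_n$. Then
\begin{equation}\label{E:frame}
\cT_\gamma^*W_n=e^{-ix_n\cdot\gamma}\,\cT_{A_n\gamma}^*W_n^\sharp.
\end{equation}
We say that $\{W_n\}$ is \emph{adapted} to the frame if the $W_n^\sharp$ are uniformly bounded and supported in a fixed ball. Two frames \emph{diverge} if $\Theta_n^{-1}\tilde\Theta_n$ leaves every compact subset of the affine group of $\R^d$. If instead it stays in a compact subset, the two frames have the same adapted sequences.

\begin{lemma}\label{L:orthogonal}
Let $\{W_n^j\}$, $1\le j\le J$, be adapted to pairwise divergent frames, and suppose that $\|W_n^j\|_{q'}\to w^j$. Along a subsequence,
$$
\limsup_n\Bigl\|\sum_j\cT_\gamma^*W_n^j\Bigr\|_{p'}\le B_\gamma\Bigl(\sum_j(w^j)^{p_*}\Bigr)^{1/p_*}.
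$$
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{L:complete} and~\ref{L:compact} to each sequence $\{A_n^j\gamma\}$. Along a subsequence, any two of the resulting branches are either separated or differ by a convergent sequence in $\Aff$. In the latter case, we may replace one by the other. By \eqref{E:frame}, we obtain pairwise separated sequences $\{\phi_n^l\}$ such that
$$
\cT_\gamma^*W_n^j=\sum_lU'_{\phi_n^l}\bigl(e_n^{j,l}h^{j,l}\bigr)+o(1),\qquad e_n^{j,l}:=e^{-ix_n^j\cdot\gamma\circ\phi_n^l},
$$
where $h^{j,l}=0$ unless $\{\phi_n^l\}$ is a branch of $\{A_n^j\gamma\}$. By (F3), $\sum_l\|h^{j,l}\|_{p'}^{p'}\le(B_\gamma w^j)^{p'}$.

Fix $l$, and consider only those $j$ with $h^{j,l}\ne0$. For two such indices $j\ne j'$, (F1) shows that $A_n^{j'}(A_n^j)^{-1}$ converges in $GL_d(\R)$. Since the frames diverge, $y_n:=(A_n^j)^{-t}(x_n^{j'}-x_n^j)\to\infty$. By (F2),
$$
e_n^{j,l}\,\overline{e_n^{j',l}}=e^{iy_n\cdot A_n^j\gamma\circ\phi_n^l}\to0\quad\text{weak-$*$}.
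$$
On a bounded interval with normalized measure, the map $c\mapsto\sum_jc_je_n^{j,l}$ therefore has norm $1+o(1)$ from $\ell^2$ to $L^2$. It has norm $1$ from $\ell^1$ to $L^\infty$. Its norm from $\ell^{p_*}$ to $L^{p'}$ is thus at most $1+o(1)$, by the Riesz--Thorin theorem if $p\le2$ and by H\"older's inequality if $p\ge2$. Approximating the $h^{j,l}$ by step functions and using Minkowski's inequality (as $p_*\le p'$), we get
$$
\limsup_n\Bigl\|\sum_je_n^{j,l}h^{j,l}\Bigr\|_{p'}\le\Bigl\|\Bigl(\sum_j|h^{j,l}|^{p_*}\Bigr)^{1/p_*}\Bigr\|_{p'}\le\Bigl(\sum_j\|h^{j,l}\|_{p'}^{p_*}\Bigr)^{1/p_*}.
$$
Now sum in $l$ by (F3), and apply Minkowski's inequality once more.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: $L^p$ convergence}\label{S:main}

Let $g_n:=f_n\lambda_\gamma^{1/p}$, $u_n:=\cT_\gamma g_n$, and $W_n:=\|u_n\|_q^{1-q}|u_n|^{q-2}u_n$. Then
\begin{equation}\label{E:dual}
\|W_n\|_{q'}=1,\qquad\langle g_n,\cT_\gamma^*W_n\rangle\to B_\gamma,\qquad\|\cT_\gamma^*W_n\|_{p'}\to B_\gamma.
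\end{equation}

\begin{lemma}\label{L:one frame}
Along a subsequence, there is a single frame with the following property. For every $\eps>0$, there is an adapted sequence $\{W_n^\eps\}$ with $\limsup_n\|W_n-W_n^\eps\|_{q'}\le\eps$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Proposition~\ref{P:ellipsoids} gives disjoint sets $X_n^1,\ldots,X_n^J$ such that each $\{W_n\chi_{X_n^j}\}$ is adapted to a frame, and the rest of $W_n$ has $L^{q'}$ norm at most $\eta$. Passing to a subsequence and merging pieces, we may assume that the frames diverge pairwise and that $\|W_n\chi_{X_n^j}\|_{q'}\to w^j$. Since $\sum_j(w^j)^{q'}\le1$, \eqref{E:dual} and Lemma~\ref{L:orthogonal} give
$$
(1-\eta)^{p_*}\le\sum_j(w^j)^{p_*}\le\max_j(w^j)^{p_*-q'}.
$$
As $p_*>q'$, one piece carries all but $O(\eta)$ of the mass of $|W_n|^{q'}$.

Apply this for a sequence of small $\eta$ tending to $0$, and diagonalize. For any two values of $\eta$, the two large pieces share at least half of the mass when $n$ is large. By adaptedness, the ellipsoids $\Omega_n,\tilde\Omega_n$ that support them obey $|\Omega_n\cap\tilde\Omega_n|\ge c\max(|\Omega_n|,|\tilde\Omega_n|)$, with $c>0$ independent of $n$. In coordinates for which $\Omega_n$ is the unit ball, $\tilde\Omega_n$ therefore has bounded volume, shortest axis bounded below, and bounded center. So the two frames have the same adapted sequences.
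\end{proof}

Let $(x_n,A_n)$ be this frame. By Lemma~\ref{L:complete}, we may choose a complete family of branches of $\{A_n\gamma\}$, and we may arrange \eqref{E:centers}. Let $\Sigma$ be the resulting limit. Apply Lemma~\ref{L:compact} to $(W_n^\eps)^\sharp$ for a sequence $\eps\to0$, and diagonalize. By (F3), the resulting tuples $\vec h^\eps$ obey $\|\vec h^\eps-\vec h^{\eps'}\|_{p'}\le B_\gamma(\eps+\eps')$, so they converge to some $\vec h$. Hence
$$
Y_n:=e^{ix_n\cdot\gamma}\cT_\gamma^*W_n=\sum_kU'_{\phi_n^k}h^k+o(1)\quad\text{in }L^{p'},\qquad\|\vec h\|_{p'}=B_\gamma.
$$
In particular, the family is not empty. Put $g^k:=B_\gamma^{1-p'}|h^k|^{p'-2}h^k$, so that $\|\vec g\|_p=1$. By (F3) and \eqref{E:dual}, both $\langle\Pi_n\vec g,Y_n\rangle$ and $\langle e^{ix_n\cdot\gamma}g_n,Y_n\rangle$ tend to $B_\gamma=\lim\|Y_n\|_{p'}$. The uniform convexity of $L^p$ yields
\begin{equation}\label{E:converge}
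\|e^{ix_n\cdot\gamma}g_n-\Pi_n\vec g\|_p\to0.
\end{equation}
By Proposition~\ref{P:transplant}, $\|\cT_\Sigma\vec g\|_q=B_\gamma=B_\Sigma$. If every branch escapes, this is alternative (b).

Otherwise, along a subsequence, there are $\psi_n\in\cG_\gamma$ such that $\psi_n\phi_n^1$, say, converges in $\Aff$. Write $\gamma\circ\psi_n^{-1}=E_n\gamma+c_n$ and $\omega_n^k:=\psi_n\phi_n^k$. Up to constants, $A_n\gamma\circ\phi_n^k=A_nE_n\gamma\circ\omega_n^k$. Taking $k=1$, (F1) shows that $A_nE_n$ converges in $GL_d(\R)$. Thus each $\{\omega_n^k\}$ is a branch of the constant sequence $\gamma$.

Such a branch is relatively compact in $\Aff$. Indeed, for a suitable $M$ and a suitable interval $I$, the intervals $\omega_n^k(I)$ eventually lie in the bounded set $\cS_M(\gamma)$, and their $\lambda_\gamma$-measures are bounded below. Since the branches are separated, there is only one. By \eqref{E:converge}, $U_{\psi_n}(e^{ix_n\cdot\gamma}g_n)$ converges in $L^p$, which is alternative (a).

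If (b) occurs, then $B_\gamma=B_\Sigma\le B_\gamma^\conc$, so equality holds. Conversely, suppose that $B_\gamma=B_\gamma^\conc$. For each $j$, choose a blow-up $\Sigma_j$ and a unit vector $\vec g_j$ with $\|\cT_{\Sigma_j}\vec g_j\|_q>B_\gamma-1/j$. Since the branches of $\Sigma_j$ escape, (F3) gives
$$
\lim_n\,\sup_{\psi\in\cG_\gamma}\int_{-j}^j\min\bigl(1,|U_\psi\Pi_n\vec g_j|\bigr)\,dt=0.
$$
By this and Proposition~\ref{P:transplant}, if $n(j)$ is large enough, the normalized functions $\Pi_{n(j)}\vec g_j$ form an extremizing sequence for $\cT_\gamma$ that tends to $0$ locally in measure after the application of any symmetries. No subsequence obeys (a). So this sequence is not precompact modulo symmetries, and (b) occurs. \qed

\section{Proof of Theorem~\ref{T:typical}: Typical curves}\label{S:typical}

In this section, implicit constants do not depend on $N$. We use the degree-independent bound
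\begin{equation}\label{E:BOS}
B^*:=\sup_{\vec l}B_{\vec l}<\infty.
\end{equation}
For $d=2$, it follows from Sj\"olin's uniform estimate for convex arcs \cite{Sj}. For $d\ge3$, it follows by interpolation from the uniform endpoint estimate of Bak, Oberlin, and Seeger \cite[Theorem 1.1]{BOS}. Both results are applied on each half-line.

We have $|\cE_\gamma\chi_I|\ge\lambda_\gamma(I)/2$ on the polar body of $\gamma(I)-\gamma(I)$, whose volume is $\gtrsim|\conv\gamma(I)|^{-1}$. Hence
\begin{equation}\label{E:knapp}
B_\gamma^q\gtrsim\lambda_\gamma(I)^Q/|\conv\gamma(I)|.
\end{equation}
By \eqref{E:BOS}, hypothesis \eqref{E:winding} with a large constant implies that $\gamma$ does not have monomial form. It remains to prove that $(B_\gamma^\conc)^q\lesssim N^{Q-1}$.

Let $\Sigma$ be a blow-up. The components with base point $\infty$ have norm at most $B^*$. By Lemma~\ref{L:flags}, a suitable nonconstant ratio of coordinates of $\gamma'$ takes the same value at all base points, so there are at most $N$ of them. By Lemma~\ref{L:two}, the branches with finite base points fall into two classes, each with at most one branch per base point. We estimate one class.

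If it is nonempty, \eqref{E:compare} with $j=1$ shows that $A_n^{-1}\to0$. Distinct base points $a,\tilde a$ obey $\gamma'(a)\wedge\gamma'(\tilde a)=0$, so $\gamma(a)\ne\gamma(\tilde a)$. The corresponding centers therefore obey $|\xi_n-\tilde\xi_n|\to\infty$. Thus the $z_k$ in the class are distinct characters of $H$. By the Hausdorff--Young inequality on $H$, then Minkowski's and H\"older's inequalities,
$$
\Bigl\|\sum_kz_k\cE_{\Gamma_k}f^k\Bigr\|_q\le\Bigl(\sum_k\|\cE_{\Gamma_k}f^k\|_q^{q'}\Bigr)^{1/q'}\le B^*N^{\frac1{q'}-\frac1p}\|\vec f\|_p.
$$
Since $\frac1{q'}-\frac1p=\frac{Q-1}q$, the first assertion follows.

We turn to the random curve. For $N\ge3$, a self-tangency at a given pair of points is a condition of codimension $2d-1>2$, so almost surely there is none. Let $\beta(\theta):=\gamma(\cos\theta)$ for $\theta\in[1,2]$; affine arclength does not depend on the parametrization. The rows of the matrix $(N^{-j-1/2}\beta_i^{(j)}(\theta))_{i,j=1}^d$ are independent, identically distributed Gaussian vectors. By summation by parts, their covariance converges, uniformly in $\theta$, to the matrix of the positive definite form
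$$
c\mapsto\frac12\int_0^1\Bigl|\sum_{j=1}^dc_j(iy)^j\Bigr|^2dy.
$$
Hence the probability that $|L_\beta(\theta)|<N^{Q+d/2}/\log N$ tends to $0$ uniformly in $\theta$. By Fubini's theorem and Markov's inequality, with probability tending to $1$,
$$
\lambda_\beta([1,2])^Q\gtrsim N^{Q+d/2}/\log N.
$$
By Bernstein's inequality and a union bound over $O(N)$ points, $\sup|\beta|\lesssim(N\log N)^{1/2}$ with probability tending to $1$. The ratio in \eqref{E:knapp} is then $\gtrsim N^Q(\log N)^{-1-d/2}$, which gives \eqref{E:winding} for large $N$. \qed

\section{Proof of Theorem~\ref{T:monomial}: Monomial curves}\label{S:monomial}

In this section, $C$ denotes absolute constants. Let $B_+$ be the norm of $\cE_{\gamma_{\vec l}}$ on functions supported in $(0,\infty)$. We claim that $B_{\vec l}\ge\kappa(\vec l)B_+$. If the $l_i$ are even, test on $f(|t|)$. If they are odd and $u=\cE_{\gamma_{\vec l}}f$, then $e^{i\theta}f(t)+\alpha e^{-i\theta}\overline{f(-t)}$ has extension $e^{i\theta}u+\alpha e^{-i\theta}\bar u$, and we average the $q$-th power of its norm over $\theta$. It therefore suffices to show that $B_+>B_0$. Under \eqref{E:product}, this follows from the next two lemmas.

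\begin{lemma}\label{L:half}
$B_+^q\ge d^{-Cd}q^{-d/2}\prod_{0\le i<j\le d}(b_i+b_j+1)$.
\end{lemma}

\begin{proof}
Reparametrize the half-curve as $\beta(s):=(s^{b_1},\ldots,s^{b_d})$. Since $\sum b_i=Q$, $L_\beta$ is the constant $L:=\prod_{0\le i<j\le d}(b_j-b_i)$. Let $\mathsf C$ be the covariance matrix of $\beta(s)$, for $s$ uniformly distributed in $(0,1)$. By Cauchy's determinant formula,
$$
\det\mathsf C=\det\Bigl(\frac1{b_i+b_j+1}\Bigr)_{i,j=0}^d=\frac{L^2}{\prod_i(2b_i+1)\prod_{i<j}(b_i+b_j+1)^2}.
$$
We have $|\int_0^1e^{ix\cdot\beta}ds|\ge1-\frac12x\cdot\mathsf Cx$, and the $q$-th power of the right side is at least $\frac12$ where $x\cdot\mathsf Cx\le1/q$. Testing on $\chi_{(0,1)}$ gives $B_+^q\ge\frac12|\Ball_1|\,q^{-d/2}L(\det\mathsf C)^{-1/2}$.
\end{proof}

\begin{lemma}\label{L:moment}
If $1<p\le2$, then $B_0^q\le d^{Cd}q^{-d/2}\prod_{0\le i<j\le d}(i+j+1)$.
\end{lemma}

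\begin{proof}
For $f$ bounded with compact support, let $G_f$ be the density of the pushforward of $\prod_{i=1}^Qf(t_i)\,dt$ under $t\mapsto\sum_{i=1}^Q\gamma_0(t_i)$. Thus $(\cE_{\gamma_0}f)^Q=\int e^{ix\cdot\xi}G_f(\xi)\,d\xi$. We first prove that, for $f\ge0$,
\begin{equation}\label{E:fekete}
\|G_f\|_2^2\le K\|f\|_2^{2Q},\qquad K:=\binom Qd^24^{Q-d}\prod_{j=1}^dj!.
\end{equation}

Write $t=(t',t'')\in\R^d\times\R^{Q-d}$, and let $V(t'):=\prod_{1\le i<j\le d}|t_i-t_j|$. Some $d$ of the $Q$ points $t_i$ maximize $V$. If these are the first $d$, then each remaining point lies in
$$
E(t'):=\Bigl\{s:\prod_{i\le d,\,i\ne j}|s-t_i|\le\prod_{i\le d,\,i\ne j}|t_j-t_i|\ \text{ for all }j\le d\Bigr\}.
$$
For some $j$, the product on the right is at most $V(t')^{2/d}$. P\'olya's inequality \cite{Po} states that $|\{s\in\R:|P(s)|\le M\}|\le4(M/2)^{1/n}$ for a real monic polynomial $P$ of degree $n$. Since $Q-d=d(d-1)/2$, it gives
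\begin{equation}\label{E:polya}
|E(t')|^{Q-d}\le4^{Q-d}V(t').
\end{equation}
For fixed $t''$, let $G^{t''}$ be the density of the pushforward of $\prod_{i\le d}f(t_i)\,dt'$, restricted to $\{t':t''\in E(t')^{Q-d}\}$. By symmetry,
$$
G_f\le\binom Qd\int\prod_{i>d}f(t_i)\,G^{t''}dt''.
$$
The map $t'\mapsto\sum_{i\le d}\gamma_0(t_i)$ is at most $d!$-to-one, and its Jacobian has modulus $V(t')/\prod_{j<d}j!$. Hence, by Fubini's theorem and \eqref{E:polya},
$$
\int\|G^{t''}\|_2^2\,dt''\le\prod_{j=1}^dj!\int\prod_{i\le d}f(t_i)^2\,\frac{|E(t')|^{Q-d}}{V(t')}\,dt'\le4^{Q-d}\prod_{j=1}^dj!\;\|f\|_2^{2d}.
$$
Minkowski's inequality and the Cauchy--Schwarz inequality in $t''$ now give \eqref{E:fekete}.

Next let $\|f\|_p=1$, $\rho:=|f|^p$, and $\theta:=2/p'$. By H\"older's inequality, $|G_f|\le G_\rho^{1-\theta}G_{\sqrt\rho}^\theta$. Since $\|G_\rho\|_1=1$, a second application gives $\|G_f\|_p^{p'}\le\|G_{\sqrt\rho}\|_2^2\le K$. By Beckner's sharp Hausdorff--Young inequality \cite{Be},
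$$
\|\cE_{\gamma_0}f\|_q^q=\|\widehat{G_f}\|_{p'}^{p'}\le(2\pi)^d\Bigl(\frac{p^{1/(p-1)}}{p'}\Bigr)^{d/2}\|G_f\|_p^{p'}\le(2\pi)^d(eQ/q)^{d/2}K.
$$
Finally, $\prod_{0\le i<j}(i+j+1)=j!\binom{2j}j\ge j!\,4^j/(2j+1)$ for each $j$, and $\binom Qd\le d^{2d}$.
\end{proof}

It remains to verify \eqref{E:product} for the two families. Let $\Delta$ be the logarithm of its left side. The terms with $i=0$ contribute at least $-d\log(d+1)$. As $d\to\infty$, a Riemann sum gives
$$
\sum_{1\le i<j\le d}\log\frac{d+1}{i+j+1}=(c_0+o(1))Q,\qquad c_0:=\tfrac32-2\log2>\tfrac1{10}.
$$

Suppose that $l_d\le2l_1$. The numbers $y_i:=2b_i/(d+1)$, $1\le i\le d$, have mean $1$ and lie in $[y_1,2y_1]$. Thus $y_1\ge\frac12$, and their variance is at most $(1-y_1)(2y_1-1)\le\frac18$. Over the pairs $i<j$, the numbers $(y_i+y_j)/2=(b_i+b_j)/(d+1)$ therefore have mean $1$ and variance at most $\frac1{16}$. Since $\log y\ge(y-1)-(y-1)^2$ for $y\ge\frac12$, we obtain $\Delta\ge(c_0-\frac1{16}-o(1))Q$.

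Suppose instead that $l_i=k+i$. For $i\ge1$, we have $b_i=(1-\eps)i+\eps\frac{d+1}2$, where $\eps:=\frac{2k}{2k+d+1}$. By the concavity of the logarithm,
$$
\Delta\ge\eps(c_0-o(1))Q-d\log(d+1),\qquad\text{while}\qquad\eps Q\ge\tfrac13\,d\min(k,d).
$$
In both cases, $\Delta\ge Cd\log d$ under the stated hypotheses. This completes the proof of Theorem~\ref{T:monomial}. \qed

\end{document}
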